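\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}

\begin{document}

\title[Indicator functions in infinite dimension]{Indicator functions with bounded Fourier sums and thin spectrum on groups of infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a nondiscrete locally compact Abelian group of finite dimension, a small perturbation gives any indicator function a thin spectrum and uniformly bounded partial Fourier integrals (Kislyakov and Perstneva). We extend this to groups of arbitrary dimension for all summation bases of finite Vapnik--Chervonenkis dimension, in particular for every ordering of the characters of $\T^{\mathbb N}$. In both settings the bound for large partial sums is lowered to the optimal $1+o(1)$. For unrestricted bases, we show that the theorem fails on every metrizable group of infinite dimension.
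\end{abstract}
\maketitle

\section{Introduction}

The uncertainty principle forbids a function and its Fourier transform to be concentrated on very small sets, but it leaves a surprising amount of room. Nazarov and Olevskii \cite{NO} found a subset of the line of finite positive measure whose indicator function has spectrum in a compact set together with a prescribed symmetric system of long, arbitrarily sparse intervals. Kislyakov \cite{K19} showed that such sets approximate every set of finite measure, on any nondiscrete locally compact Abelian group. Then Kislyakov and Perstneva \cite{KP} made the partial Fourier integrals of the new indicator function uniformly bounded, and allowed a continuous weight.

For this last step the group had to be of finite dimension. The same hypothesis appears in the Men$'$shov-type correction theorems of \cite{K85, IK}. It is used to obtain fine partitions of unity with bounded overlap and bounded Wiener norms. We know of no later work that removes it or shows it to be needed.

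Here we do both. If the family of sets defining the partial sums has finite Vapnik--Chervonenkis dimension (for instance, if it is nested), then the theorem of \cite{KP} holds on every group. If no such condition is imposed, it fails on every metrizable group of infinite dimension, even without a weight. Along the way we admit lower semicontinuous weights and replace the dimension-dependent bound of \cite{KP} by an optimal one.

The positive result uses the nonlinear iteration of \cite{NO} and the separation of spectra from \cite{K85, KP}. The new ingredient is a random bump of Salem--Zygmund type, which costs only a factor $\sqrt{d\log d}$ in dimension $d$. It suffices because $\sum1/(d\log d)$ diverges. The negative result rests on an inequality for bounded martingales whose differences have bounded Wiener norms. Its proof uses Fournier's stability theorem for the Hausdorff--Young inequality \cite{F, ET, CC} and a Riesz product argument in the manner of M\'ela \cite{M}. Organizing a spectrum into a tree, one coordinate at a time, is a device familiar from additive combinatorics; see, e.g., \cite{PZ}.

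The statements are given in \S2 and the proofs in \S3.

\section{Preliminaries and precise statements}

Let $G$ be a nondiscrete locally compact Abelian group and $\Gamma$ its dual, with Haar measures $|\cdot|$ normalized as in Plancherel's theorem. We put $\|f\|_A=\|\widehat f\|_1$ and $P_Bf=\mathcal F^{-1}(\chi_B\widehat f)$. The next notions are those of \cite{KP}.

A pair $(R,S)$ of closed subsets of $\Gamma$ is \emph{sufficient} if every compact $F\subset\Gamma$ admits a $\gamma$ with $-\gamma+F\subset R$ and $\gamma+F\subset S$. A \emph{summation basis} is a family $\B$ of relatively compact measurable subsets of $\Gamma$ such that each compact set lies in one of them. We write
\[
\|f\|_u=\|f\|_1+\sup_{B\in\B}\|P_Bf\|_\infty .
\]
A set $B$ \emph{splits} $E$ if $|E\cap B|>0$ and $|E\setminus B|>0$. Let $E_\B$ be the essential union of all $B\in\B$ that split $E$. The basis and the pair are \emph{coordinated} if, for every relatively compact measurable $E$, the sufficiency property survives the removal of (a representative of) $E_\B$ from $R$ and $S$.

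A family of sets has \emph{VC dimension} at most $v$ if on no set of $v+1$ points does it cut out all subsets. This property is inherited by preimages under any map, and by intersections with a fixed set.

\begin{example}
A nested family has VC dimension at most $1$. If $G$ is compact and metrizable, then the initial segments of any enumeration of $\Gamma$ form such a basis, and it is coordinated with every sufficient pair \cite{KP}.
\end{example}

\begin{theorem}\label{pos}
Let $\B$ be coordinated with a sufficient pair $(R,S)$. Suppose that $\dim G<\infty$ \emph{or} that $\B$ has finite VC dimension. Let $w$ be a lower semicontinuous function on $G$ with $0<\inf w$ and $w\le1$. Then for every $a\subset G$ with $0<|a|<\infty$ and every $\varepsilon>0$ there are a set $b\subset G$ and a compact set $K\subset\Gamma$ such that
\begin{enumerate}
\item $|a\triangle b|<\varepsilon$;
\item $\spec(\chi_bw)\subset K\cup R\cup S$;
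\item $\|\chi_bw\|_u<\infty$;
\item the quantity $\operatorname{ess\,sup}_x\dist\bigl(P_B(\chi_bw)(x),[0,w(x)]\bigr)$ is at most $\varepsilon$ for $K\subset B\in\B$, and it tends to $0$ as $B$ exhausts $\Gamma$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{KP} is (1)--(3) for $\dim G<\infty$ and uniformly continuous $w$. In place of (4), it is accompanied by a bound depending on $\dim G$. For $w\equiv1$, (4) gives $\limsup\|P_B\chi_b\|_\infty\le1$, which cannot be improved if $|b|>0$.

It is natural to hope that the alternative in the hypothesis can be dropped altogether. It cannot.

\begin{theorem}\label{neg}
Let $G$ be metrizable and $\dim G=\infty$. There exist a sufficient pair $(R,S)$, a summation basis coordinated with it, and an open subgroup $\Gamma_0\ne\Gamma$ with the following property. If $\|\chi_b\|_u<\infty$ and $\spec\chi_b\subset K\cup R\cup S$ for some compact $K$, then $\spec\chi_b\subset\Gamma_0$. For $G=\T^{\mathbb N}$ one can take $\Gamma_0=\{0\}$, so that $b$ is null or of full measure.
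\end{theorem}

\begin{corollary}
For metrizable $G$, statements {\rm(1)--(3)} with $w\equiv1$ hold for all $a$, all $\varepsilon$ and all coordinated pairs and bases if and only if $\dim G<\infty$.
\end{corollary}

Indeed, indicator functions span a dense subspace of $L^2(G)$, so $\int_{\Gamma\setminus\Gamma_0}|\widehat{\chi_a}|^2>0$ for some $a$. This integral is a lower bound for $|a\triangle b|$ for every $b$ as in Theorem \ref{neg}.

\begin{remark}
As in \cite{KP}, two weights yield a correction theorem, now in any dimension. Let $0\le h\le1$ be continuous with compact support $a$. Theorem \ref{pos} for $w_1=(1+h)/2$ and $w_2=1/2$ gives a function $2(\chi_{b_1}w_1-\chi_{b_2}w_2)$ that has thin spectrum and bounded partial integrals, and equals $h$ off a set of measure $2\varepsilon$.
\end{remark}

We do not claim that finite VC dimension is necessary for an individual basis, and Theorem \ref{neg} says nothing about nonmetrizable groups.

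\section{Proofs}

Theorem \ref{pos} is proved in Subsections 3.1--3.5, and Theorem \ref{neg} in Subsections 3.6--3.8.

\subsection{Blocks}
We use the standard fact that $G$ has an approximate identity of nonnegative kernels $\Phi$ with integral $1$ and compact spectrum (see \cite{KP}).

We say that compact sets $E_1,E_2,\dots\subset R\cup S$ \emph{continue} a compact set $E$ if each $E_i$ is disjoint from $E\cup E_1\cup\dots\cup E_{i-1}$ and has null intersection with every $B\in\B$ that splits this union. The next observation is taken from \cite{KP}.

\begin{lemma}\label{place}
For compact $E,F\subset\Gamma$ there is $\gamma$ such that $(\gamma+F)\cup(-\gamma+F)$ continues $E$.
\end{lemma}
\begin{proof}
Put $H=(E-F)\cup(F-E)$. Since $\Gamma$ is not compact, there is $\mu\notin H-H$. Coordination, applied to $F+\{0,\pm\mu\}$, gives $\gamma'$ such that both $\gamma'$ and $\gamma'+\mu$ meet all requirements except possibly disjointness from $E$. One of the two is outside $H$, and it meets that requirement too.
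\end{proof}

\begin{proposition}\label{block}
Under the assumptions of Theorem {\rm\ref{pos}}, there is $c>0$ with the following property. Let $g\in L^1(G)$ be real with compact spectrum and $|g|\le1$, and let $E\subset\Gamma$ be compact. Then there are real $h_1,\dots,h_N\in L^1(G)$, with spectra in sets that continue $E$, such that for all $i$ and all $B\in\B$
\[
|h_1+\dots+h_i|\le|g|,\qquad \|P_Bh_i\|_\infty\le2,\qquad \|h_1+\dots+h_N\|_2\ge c\|g\|_2 .
\]
\end{proposition}

\begin{proof}[Proof for $\dim G<\infty$]
This case is essentially in \cite{KP}. By \cite{K85, KP}, there are arbitrarily small compact neighborhoods $V$ of $0$ such that $|V+V|\le2^{\dim G}|V|$ and some translates $x_i+V$ tile $G$ up to null sets. Put $\alpha=|V|^{-1}\chi_V*\chi_V$ and $\alpha_i=\alpha(\cdot-x_i)$. Then
\[
\sum\alpha_i=1,\qquad \|\alpha_i\|_A=1,\qquad \|\alpha_i\|_2^2\ge2^{-\dim G}\|\alpha_i\|_1 .
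\]
Also $\|\gamma\alpha-\alpha\|_A\le2\sup_V|\gamma-1|$ for $\gamma\in\Gamma$. So for small $V$ we have $\|g\alpha_i\|_A\le3/2$ and, by the uniform continuity of $g$, $\sum\|g\alpha_i\|_2^2\ge2^{-\dim G-2}\|g\|_2^2$ over some finite set of indices.

Replace these $\alpha_i$ by $\beta_i=\alpha_i*\Phi$, with $\Phi$ such that $\|g\beta_i\|_A\le2$ and $\|g\beta_i\|_2\ge\frac12\|g\alpha_i\|_2$. Still $\beta_i\ge0$ and $\sum\beta_i\le1$. Take $h_i=g\beta_i\Re(\zeta_i\gamma_i)$, where the $\gamma_i$ are supplied successively by Lemma \ref{place}, and $\zeta_i\in\{1,\sqrt{-1}\}$ is such that $\|h_i\|_2^2\ge\frac12\|g\beta_i\|_2^2$. The $h_i$ are orthogonal and $\|h_i\|_A\le2$, so all claims follow.
\end{proof}

\subsection{Random bumps}
Here $\T=\mathbb R/\Z$ and $e(t)=e^{2\pi it}$. Fix $v\ge1$.

\begin{lemma}\label{bump}
For $d\ge d_0$ and every cube $Q\subset\T^d$ of side $1/L$, $L\in\mathbb N$, there is a random function $r$ with finitely many realizations, all of finite $A$-norm and vanishing off the interior of $Q$, such that $\PP(\|r\|_2^2\ge|Q|/4)\ge1/3$ and
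\[
\E\sup_{D\in\mathcal D}\|P_Dr\|_\infty\le\kappa_d:=C_v\sqrt{d\log d}
\]
for every family $\mathcal D$ of subsets of $\Z^d$ of VC dimension at most $v$.
\end{lemma}
\begin{proof}
Let $U$ and $U'$ be the sets of $k\in\Z^d$ with $|k|_\infty\le d^5$ and $|k|_\infty\le d^5+d^4$, respectively. Then $|U'|\le3|U|$. Put $Z(y)=|U|^{-1/2}\sum_{k\in U}\pm e(k\cdot y)$, with independent random signs. We first show that
\begin{equation}\label{chain}
\E\sup_{D\in\mathcal D}\|P_D(\beta Z)\|_\infty\le C_v\|\beta\|_\infty\sqrt{d\log d}
\end{equation}
if $\beta$ has degree at most $d^4$ in each variable. Let $\|\beta\|_\infty=1$. By Bernstein's inequality it suffices to consider $y$ in a grid of $(Cd^6)^d$ points. The coefficient of the $k$th sign in $P_D(\beta Z)(y)$ is
\[
|U|^{-1/2}\int\beta(y')e(k\cdot y')\sum_{m\in D\cap U'}e(m\cdot(y-y'))\,dy' .
\]
By Bessel's inequality, the coefficient vectors have length at most $\sqrt3$, and those for $(D,y)$ and $(D',y)$ are at distance at most $(3|(D\triangle D')\cap U'|/|U'|)^{1/2}$. A family of VC dimension at most $v$ has an $\epsilon$-net of size $(2/\epsilon)^{Cv}$ in $L^2$ of any probability measure, for $0<\epsilon<1$. So our vectors have an $\epsilon$-net of size $(Cd^6)^d(C/\epsilon)^{Cv}$, and Dudley's entropy integral gives \eqref{chain}. For both facts see \cite[Chapter 8]{V}.

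Let $\alpha_0$ be the indicator function of $[\frac1{8d},1-\frac1{8d}]$ convolved $2d$ times with the uniform density on $[-\frac1{16d^2},\frac1{16d^2}]$. Put $\alpha(y)=\prod_{i\le d}\alpha_0(y_i)$. This function is supported on $[0,1]^d$, and
\[
0\le\alpha\le1,\qquad \int\alpha^2\ge\tfrac12,\qquad |\widehat{\alpha_0}(s)|\le\min\{1,(3d^2/|s|)^{2d}\}.
\]
We may assume that $Q=[0,1/L]^d$. Put $r(x)=(\alpha Z)(Lx)$ on $Q$, and $r=0$ elsewhere. Since $\|Z\|_2=1$ and $\E\int(1-\alpha^2)|Z|^2\le1/2$, the first claim follows from Markov's inequality.

For $\rho\in\{0,\dots,L-1\}^d$, regard $\alpha_\rho(y)=\alpha(y)e(-\rho\cdot y/L)$ as a function on $\T^d$. Then $\widehat r(Lk+\rho)=L^{-d}\widehat{\alpha_\rho Z}(k)$, whence
\[
\|P_Dr\|_\infty\le L^{-d}\sum_\rho\|P_{D_\rho}(\alpha_\rho Z)\|_\infty,\qquad D_\rho=\{k:Lk+\rho\in D\}.
\]
It suffices to treat one $\rho$. The coefficients of $\alpha_\rho$ with $|k|_\infty>d^4$ have total modulus at most $d(Cd^2)^{d-1}Cd^4(6/d^2)^{2d}$, which is at most $1$ for $d\ge d_0$. The remaining part $\beta$ of $\alpha_\rho$ therefore has $\|\beta\|_\infty\le2$, and \eqref{chain} applies to it. To each discarded term we apply \eqref{chain} with $\beta=1$ and a translate of the family, and we sum.
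\end{proof}

\subsection{Blocks in arbitrary dimension}
We prove Proposition \ref{block} when $\B$ has VC dimension at most $v$. We work on the auxiliary torus $\T^{\mathbb N}$, with coordinate characters $z_n$, and build a sum $\phi=\sum_{n>d_0}\Re(r_nz_n)$ together with characters $\gamma_n\in\Gamma$. Each $r_n$ depends only on earlier coordinates. Put $\gamma_1=\dots=\gamma_{d_0}=0$ and
\[
\tau_d=\bigl(40\kappa_d(1+\|g\|_A)\bigr)^{-1},\qquad\text{so that}\quad \sum_d\tau_d^2=\infty .
\]

The construction runs in stages $d=d_0,d_0+1,\dots$. At the start of stage $d$, the torus is divided into finitely many cells with disjoint interiors. Each cell is a cylinder over a union of grid cubes in some set $I$ of $d$ coordinates, and on it the current sum $\phi$ depends only on these coordinates. The set $I$ varies with the cell. Initially there is one cell, $I=\{1,\dots,d_0\}$, and $\phi=0$.

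Subdivide the cells into cylinders over cubes $Q\subset\T^I$ on which $\phi$ oscillates by at most $1/4$. Treat these cubes one at a time, assigning to each the first unused index $n$. The cylinder over $Q$, with the coordinates $I\cup\{n\}$, will be a cell of the next stage.

Let $r$ be the random function of Lemma \ref{bump} for $Q$. Choose a finite symmetric set $F_n\subset\Z^I$ with $\|r-P_{F_n}r\|_A\le2^{-n-4}/\tau_d$ for all realizations. Put $\iota k=\sum_{i\in I}k_i\gamma_i$. By Lemma \ref{place}, choose $\gamma_n$ so that $E_n=\{\pm\gamma_n\}+\iota F_n+\spec g$ continues the union of $E$ and the earlier $E_i$. For $\xi\in\spec g$, the sets
\[
D^\pm(\xi,B)=\{k\in F_n:\xi\pm(\gamma_n+\iota k)\in B\},\qquad B\in\B,
\]
form two families of VC dimension at most $v$. Let $m^\pm(\xi)$ be the essential supremum of the functions $\xi\mapsto\|P_{D^\pm(\xi,B)}r\|_\infty$, $B\in\B$. It is a supremum over a countable subfamily, so $\E m^\pm(\xi)\le\kappa_d$ a.e. By Markov's inequality, some realization satisfies
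\begin{equation}\label{real}
\|r\|_2^2\ge|Q|/4,\qquad\|r\|_\infty\le10\kappa_d,\qquad\int|\widehat g|(m^++m^-)\le20\kappa_d\|g\|_A .
\end{equation}
Put $r_n=\tau_dr$ if $|\phi|\le1/2$ on $Q$, and $r_n=0$ otherwise.

Since $|r_n|\le1/4$, we always have $|\phi|\le3/4$. On a cube with $r_n=0$ we have $|\phi|>1/4$. So if $\|\phi\|_2^2<1/32$ at the start of a stage, such cubes have total measure less than $1/2$. By orthogonality, the stage then increases $\|\phi\|_2^2$ by at least $\tau_d^2/16$. Hence $\|\phi\|_2^2\ge1/32$ after finitely many stages, and we stop.

Put $\phi_n=\Re(z_nP_{F_n}r_n)$. The partial sums of $\sum\phi_n$ differ from those of $\phi$ by at most $1/16$. So they are bounded by $1$, and $\|\sum\phi_n\|_2\ge1/10$. For unimodular numbers $\zeta_i$, let $h_n$ be the product of $g$ and the function obtained from $\phi_n$ by substituting $\zeta_i\gamma_i(x)$ for $z_i$. Then $\spec h_n\subset E_n$, and the partial sums of $\sum h_n$ are dominated by $|g|$. Fourier inversion for $g$ and \eqref{real} give
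\[
\|P_Bh_n\|_\infty\le\tau_d\int|\widehat g|(m^++m^-)\le1 .
\]
Finally, the mean of $\|\sum h_n\|_2^2$ over all $(\zeta_i)$ equals $\|g\|_2^2\|\sum\phi_n\|_2^2$. So some choice works with $c=1/10$. \qed

\subsection{Inductive construction}
Let $u\le1$ be lower semicontinuous with $\inf u>0$, and let $|e|<\infty$. Then $\chi_eu$ can be approximated in $L^1$ by functions $\psi\ge0$ with compact spectrum and $\inf(u-\psi)>0$. Indeed, by the regularity of Haar measure we can approximate it by a continuous compactly supported function lying between $0$ and $u-2\tau$, for some $\tau>0$. Then we convolve with a kernel $\Phi$ that changes this function by less than $\tau$ uniformly and only slightly in $L^1$.

Take such a function $f_0$ for $u=w$ and $e=a$, with $\|f_0-\chi_aw\|_1<\eta$. Let $K$ be a compact neighborhood of $0$ containing $\spec f_0$. Assume that $\varepsilon\le1$ and put $\delta_n=\varepsilon/(2\sqrt{n+1})$.

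Suppose that $f_n\in L^1$ has compact spectrum, $f_n\ge0$ and $\inf(w-f_n)>0$. Taking $u=w-f_n$ and a large set $e$, we find $\psi_n$ with compact spectrum such that $0\le\psi_n\le w-f_n$ and $g_n=f_n\psi_n$ satisfies
\[
\|g_n\|_2\ge\tfrac12\|f_n(w-f_n)\|_2 .
\]
Apply Proposition \ref{block} to $g_n$, with $E$ the union of $K$ and all sets used earlier, and put $f_{n+1}=f_n+\delta_n\sum_ih_{n,i}$. Since $g_n\le\min(f_n,w-f_n)$, the induction hypothesis is preserved. Moreover, all intermediate sums lie between $0$ and $w$.

The increments have disjoint spectra that avoid $K$. So they are orthogonal and $\|f_n\|_2^2\le\int f_n=\int f_0$. Thus $f_n\to f$ in $L^2$ and $\sum\delta_n^2\|g_n\|_2^2<\infty$. As $\sum\delta_n^2=\infty$, we get $\liminf\|f_n(w-f_n)\|_2=0$. Hence $f=\chi_bw$ for some set $b$, and (2) holds.

By Fatou's lemma, $\int_bw\le\int_aw+\eta$. By orthogonality, $\int ff_0=\int f_0^2$, whence
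\[
\int_{a\cap b}w^2\ge\int f_0^2-\eta\ge\int_aw^2-3\eta .
\]
Since $\inf w>0$, these two inequalities give (1) for small $\eta$.

\subsection{Uniform boundedness of partial Fourier integrals}
Write $f=k_0+k_1+\cdots$, where $k_0=f_0$ and the other terms are the $\delta_nh_{n,i}$ in their natural order. Their spectra lie in $E_0=K$ and in sets $E_1,E_2,\dots$ that continue $K$.

If $B\in\B$ splits no union $E_0\cup\dots\cup E_i$, then $P_Bf$ is $0$ or $f$. Otherwise take the first union that it splits. Then $B$ essentially misses all later sets, and it essentially contains all earlier sets or misses them all. So
\[
P_Bf=k_0+\dots+k_{i-1}+P_Bk_i\qquad\text{or}\qquad P_Bf=P_Bk_i .
\]
Here $0\le k_0+\dots+k_{i-1}\le w$ and $\|P_Bk_0\|_\infty\le\|f_0\|_A$, while $\|P_Bk_i\|_\infty\le2\delta_n$ if $k_i$ comes from step $n$. This proves (3). If $B\supset E_0\cup\dots\cup E_m$, then $i>m$, and (4) follows. \qed

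\subsection{Sections of polynomials}
We turn to Theorem \ref{neg}. Let $\Sigma$ be the compact connected group dual to the discrete group $\Q$. (For $G=\T^{\mathbb N}$ the circle would do.) A \emph{polynomial} on $\Sigma^{\mathbb N}$ is a finite sum $\omega=\sum x_kz^k$, where the $k$ are finitely supported rational sequences. The character $z_n$, corresponding to the $n$th unit vector $e_n$, is uniformly distributed on the circle. We write $\E_j$ for the conditional expectation given the first $j$ coordinates.

Fixing these coordinates turns $\omega$ into its \emph{section} $\omega^{(j)}$, a random polynomial in the other coordinates. Its coefficients $\omega_u$ are indexed by the \emph{tails} $u=(k_{j+1},k_{j+2},\dots)$, and $\|\omega^{(j)}\|_A\le\|\omega\|_A$.

Order the terms of $\omega$ by decreasing modulus, breaking ties once and for all. A term \emph{survives} at time $j$ if it is the first among those with its tail; otherwise it is \emph{lost}. The set $D_j$ of lost terms is nonrandom and increases with $j$, and $D_0=\varnothing$. Let $\omega^{[j]}$ be the sum of the surviving terms. Its section at time $j$ has the same moduli of coefficients as $\omega^{[j]}$ itself.

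For $2\le q\le4$ and $p=q/(q-1)$, put $\N_q(\omega)=\|\widehat\omega\|_p^q$. By H\"older's inequality,
\begin{equation}\label{holder}
\N_{q_2}(\omega)\le\|\omega\|_A^{q_2-q_1}\N_{q_1}(\omega),\qquad q_1\le q_2 .
\end{equation}

The next lemma is the place where the absence of torsion matters.

\begin{lemma}\label{one}
There is $c_0\in(0,1)$ such that, for $2\le q\le4$, every polynomial $\beta=\sum x_kz^k$ in one variable and all weights $m_k>0$,
\[
\E|\beta|^q\le\widetilde m^{\,q-2}\sum|x_k|^qm_k^{2-q},\qquad \widetilde m=(1-c_0)\sum m_k+c_0\max m_k .
\]
\end{lemma}
\begin{proof}
Clearing denominators, we may assume that $k\in\Z$. Suppose that $\|x\|_{4/3}=1$, and put $\ell=1-\max|x_k|^{4/3}$. We claim that $\|\beta\|_4^{4/3}\le1-c_0\ell$.

Without its largest term, $\beta$ has $L^4$-norm at most $\ell^{3/4}$. Expanding the fourth power, we get $\E|\beta|^4\le(1-\ell)^3+C\ell^{3/2}$, which settles the case of small $\ell$. The other case is Fournier's theorem \cite{F}, in the form of \cite[Theorem 1.4]{ET} for the group $\Z$ and the $U^2$-norm: for each $\ell_0>0$ there is $\delta>0$ such that $\ell\ge\ell_0$ implies $\|\beta\|_4\le1-\delta$.

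Thus, for any $x$, we have $\|\beta\|_4^{4/3}\le\sum\theta_k|x_k|^{4/3}$, where one $\theta_k$ equals $1$ and the others equal $1-c_0$. By H\"older's inequality this is at most $(\sum|x_k|^4m_k^{-2})^{1/3}\widetilde m^{2/3}$, which is the case $q=4$. The case $q=2$ is trivial. Now apply the Riesz--Thorin theorem to the map $(y_k)\mapsto\sum y_km_kz^k$ on the spaces $\ell^q$ with weights $m_k^2$.
\end{proof}

\begin{lemma}\label{loss}
Let $2<q\le4$. The sequence $\N_q(\omega^{(i)})$ is a supermartingale. If $\sigma$ is a bounded stopping time with $\PP(\sigma\ge j)\ge1/2$, then
\[
\E\,\N_q(\omega^{(\sigma)})\le\N_q(\omega)-c\,\|\widehat\omega\|_p^{q-p}\sum_{k\in D_j}|x_k|^p ,\qquad c=c(q)\in(0,1).
\]
\end{lemma}
\begin{proof}
Let $\|\widehat\omega\|_p=1$, $m_k=|x_k|^p$ and $\ell(i)=\sum_{k\in D_i}m_k$. For a tail $u$ at time $i$, let $m_u$ and $m_u^*$ be the sum and the maximum of the $m_k$ with this tail. Put
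\[
\widetilde m_u=(1-c_0)m_u+c_0m_u^*,\qquad T_i=\sum_u|\omega_u|^q\,\widetilde m_u^{\,2-q}.
\]
Then $T_0=1$. If $v$ runs over the tails at time $i-1$ that reduce to $u$, and $v_0$ is any of them, then
\[
\widetilde m_{v_0}+(1-c_0)\sum_{v\ne v_0}\widetilde m_v\le(1-c_0)m_u+c_0m_{v_0}^*\le\widetilde m_u .
\]
So $T_i$ is a supermartingale, by Lemma \ref{one}. Since $\sum_u\widetilde m_u=1-c_0\ell(i)$, H\"older's inequality gives
\[
\N_q(\omega^{(i)})\le T_iW_i,\qquad W_i=(1-c_0\ell(i))^{q-2}.
\]
In particular, $\E\,\N_q(\omega^{(i)})\le\N_q(\omega)$. Applied to sections, this proves the first claim.

Suppose that $\ell(j)>0$, and let $i\le j$ be the first time with $\ell(i)\ge\min(\ell(j),c_1)$, where $c_1$ is a small constant. At time $i-1$, the section of the surviving part has $\ell^p$-norm of coefficients at least $(1-c_1)^{1/p}$. The section of the lost part has $\E\,\N_q\le c_1^{q/p}$, by the first claim. So, for small $c_1$, with probability at least $3/4$ we have $T_{i-1}\ge\N_q(\omega^{(i-1)})\ge1/2$. The event $\mathcal E=\{\sigma\ge i\}$ is determined at time $i-1$, and $\E[T_{i-1};\mathcal E]\ge1/8$. Since $W$ is nonincreasing,
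\[
\E\,\N_q(\omega^{(\sigma)})\le\E T_{\sigma\wedge(i-1)}-(1-W_i)\,\E[T_{i-1};\mathcal E]\le1-c\,\ell(j).\qedhere
\]
\end{proof}

\begin{lemma}\label{climb}
Let $2<q\le4$, and let $f_j=f_{j-1}+\Re(g_jz_j)\ge0$, where $g_j$ depends on the first $j-1$ coordinates and $f_0$ is a constant. Then $f_j^\kappa\N_q(\omega^{(j)})$ is a supermartingale for all sufficiently small $\kappa>0$, the threshold depending only on $q$.
\end{lemma}
\begin{proof}
It suffices to treat one step, with $\|\widehat\omega\|_p=1$ and $f_1=1+y$, where $y=\Re(\zeta z_1)$ and $|\zeta|\le1$. Put $\N=\N_q(\omega^{(1)})$ and $\ell=\sum_{k\in D_1}|x_k|^p$. By Lemma \ref{loss}, $\E\N\le1-c\ell$. Separating the lost terms as in the preceding proof, we see that $\N^{1/q}$ is within $\ell^{1/p}$ of $(1-\ell)^{1/p}$ in $L^q$. Hence $\E|\N-1|\le C\ell^{1/2}$. For $\kappa\le1/2$ we have $(1+y)^\kappa\le1+\kappa y-\kappa y^2/16$. Therefore
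\[
\E\,\N(1+y)^\kappa\le1-c\ell-\kappa|\zeta|^2/32+C\kappa|\zeta|\ell^{1/2},
\]
which is at most $1$ for small $\kappa$.
\end{proof}

\subsection{An inequality for bounded martingales}
Fix $M\ge1$. Let $\mathcal M$ be the class of real polynomials
\[
f=f_0+\sum_{n=1}^Nd_n,\qquad d_n=\Re(g_nz_n),\qquad |f|\le1,\qquad\|g_n\|_A\le M,
\]
where $N$ is arbitrary and $g_n$ depends on the first $n-1$ coordinates. Sections of such functions belong to $\mathcal M$ after renumbering. We write $f_j=\E_jf$, and note that $\sum\|g_n\|_2^2\le2$. From now on, constants may depend on $M$, but not on $N$.

\begin{lemma}\label{mela}
For $f\in\mathcal M$ and any set $J$ of indices,
$\sum_{n\in J}\|\widehat{g_n}\|_\infty\le4\lceil\log_2(2+M|J|)\rceil$.
\end{lemma}
\begin{proof}
Let $\chi_n$ be a largest term of $g_nz_n$, normalized to have modulus $1$. Put $\varphi(t)=\E f\prod_{n\in J}(1+t\Re\chi_n)$. Then $|\varphi|\le1$ on $[-1,1]$ and $\varphi'(0)=\frac12\sum_J\|\widehat{g_n}\|_\infty$. The frequencies in the expansion of the product are distinct, and each nonzero one has its last nonzero coordinate in $J$. So the coefficient of $t^m$ in $\varphi$ is at most $2^{-m}M|J|$ in modulus for $m\ge1$. The Taylor polynomial of degree $d=\lceil\log_2(2+M|J|)\rceil$ is thus bounded by $2$ on $[-1,1]$. Bernstein's inequality gives $\varphi'(0)\le2d$.
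\end{proof}

For the rest of the paper, $q=2.02$, $p=q/(q-1)$, and
\[
\Omega(\omega)=\N_q(\omega)/q+\N_4(\omega)/4 .
\]

\begin{proposition}\label{key}
For all $f\in\mathcal M$ and all polynomials $\omega_n$,
\[
\Re\sum_n\E g_n\overline{\omega_n}\le\sum_n\Omega(\omega_n)+C(M).
\]
\end{proposition}

\begin{proof}
For $\lambda>0$, put
\[
\Psi(\lambda,f)=\sum_n\max_\omega\bigl(\lambda\Re\E g_n\overline\omega-\Omega(\omega)\bigr).
\]
Each maximum is attained at a polynomial with spectrum in that of $g_n$. By the H\"older and Young inequalities, it is at most $(\lambda\|\widehat{g_n}\|_q)^p$, and also at most
\begin{equation}\label{young}
(\lambda\|\widehat{g_n}\|_4)^{4/3}\le\lambda^{4/3}M^{1/3}\|\widehat{g_n}\|_\infty .
\end{equation}
Since $4/3<9/5<p$, the ratio $\lambda^{-9/5}\Psi(\lambda,\widetilde f)/(3-\E\widetilde f)$ attains a maximum over all $\lambda>0$ and all sections $\widetilde f$ of $f$, including $f$ itself. It suffices to bound this maximum, and we may assume that it exceeds $1$. Replace $f$ by the extremal section, let $\lambda$ be extremal, and put $\Psi=\Psi(\lambda,f)$. Then $\Psi\ge\lambda^{9/5}$ and, for all $\lambda'$ and $j$,
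\begin{equation}\label{extr}
\Psi(\lambda',f)\le(\lambda'/\lambda)^{9/5}\Psi,\qquad
\Psi(\lambda,f^{(j)})\le\frac{3-f_j}{3-f_0}\,\Psi .
\end{equation}

\emph{Step 1: weights.} Let $\omega_n=\sum_kx_{n,k}z^k$ be the maximizers. Differentiating with respect to a real factor in front of $x_{n,k}$, we obtain
\[
s_{n,k}:=\lambda\Re\bigl(\widehat{g_n}(k)\overline{x_{n,k}}\bigr)
=\|\widehat{\omega_n}\|_p^{q-p}|x_{n,k}|^p+\|\widehat{\omega_n}\|_{4/3}^{8/3}|x_{n,k}|^{4/3}.
\]
We call $s_{n,k}$ the \emph{weight} of the term. Put $s_n=\sum_ks_{n,k}=\N_q(\omega_n)+\N_4(\omega_n)$ and $s=\sum s_n$. The $n$th summand of $\Psi$ is $s_n-\Omega(\omega_n)\in[s_n/2,s_n]$, so $\Psi\le s\le2\Psi$.

Given $t\in(0,1)$, call a term \emph{large} if $|x_{n,k}|>t^{1-q}\N_q(\omega_n)$. The other terms satisfy
\begin{equation}\label{small}
|x_{n,k}|^2\le t^{2-q}s_{n,k}.
\end{equation}
The sum $\omega_n'$ of the large terms has $\|\omega_n'\|_A\le t$. So \eqref{holder} gives $\Omega(\omega_n'/t)\le t^{-q}s_n$. Test $\Psi(\lambda',f)$ on the polynomials $\omega_n'/t$, with $\lambda'=\lambda t^{-5q/9}$. By \eqref{extr}, the total weight of the large terms is at most
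\[
t^{1-4q/9}(\Psi+s)\le2t^{1/10}s .
\]

For a small constant $t$, the other terms thus have weight at least $s/2$. By \eqref{small} and the Cauchy--Schwarz inequality, $s\le C\lambda s^{1/2}$, that is, $\Psi\le C\lambda^2$. So it remains to bound $\lambda$. Suppose that $\lambda$ is large; the symbol $o(\cdot)$ will refer to $\lambda\to\infty$.

\emph{Step 2: choice of a time.} Put
\[
t=\lambda^{-4},\qquad\epsilon=\lambda^{-1/3},\qquad J=\{n:\|\widehat{g_n}\|_\infty>\lambda^{-20}\}.
\]
Note that $\epsilon\Psi\ge\lambda^{22/15}$. By Lemma \ref{mela}, $\log(2+|J|)\le C\log\lambda$. By the same lemma and \eqref{young}, $\sum_Js_n\le C\lambda^{4/3}\log\lambda=o(\epsilon\Psi)$.

Let $\nu_n=\omega_n-\omega_n'$ for $n\notin J$, and $\nu_n=0$ for $n\in J$. The weight discarded in passing to the $\nu_n$ is $o(\epsilon\Psi)$. Also $\|\widehat{\nu_n}\|_\infty\le\lambda^5s_n$, so any single term of $\nu_n$ weighs at most $\lambda^{-14}s_n$. Hence the first terms of all the $\nu_n$ together weigh $o(\epsilon\Psi)$.

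Let $\ell(j)$ be the total weight of the terms of $\nu_1,\dots,\nu_N$ that are lost at time $j$. For $n\le j$, all terms of $\nu_n$ but the first are lost. In particular, $\ell(N)>\epsilon\Psi$. Fix $j<N$ with
\[
\ell(j)\le\epsilon\Psi<\ell(j+1).
\]
By \eqref{small},
\begin{equation}\label{nu}
\E\sum_{n\le j}|\nu_n|^2\le2t^{2-q}\epsilon\Psi .
\end{equation}

\emph{Step 3: the differences up to time $j$ are small.} Put
\[
X=\lambda\Re\sum_{n>j}\E_j\bigl(g_n\overline{\nu_n^{[j]}}\bigr).
\]
Under $\E_j$, a term of $g_n$ pairs only with the one survivor that has the same tail. So $\|X\|_A\le\lambda M\sum\|\widehat{\nu_n}\|_\infty\le C\lambda^6\Psi$. Next, $\E X$ is the weight of the survivors with $n>j$, so $\E X\ge s-2\epsilon\Psi$. Testing on the sections of the $\nu_n^{[j]}$, we get
\[
\Psi(\lambda,f^{(j)})\ge X-\sum\Omega(\omega_n)\ge\Psi-2\epsilon\Psi+X-\E X .
\]
Put $X'=(3-f_0)(X-\E X)/\Psi$ and $Y=f_j-f_0+X'$. Comparison with \eqref{extr} shows that $Y\le8\epsilon$ everywhere. As $\E Y=0$, we have $\|Y\|_1\le16\epsilon$.

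Denoting martingale differences by $\Delta_n$, we have
\[
\sum_{n\le j,\,n\notin J}d_n^2\le\sum_n(\Delta_nY)^2+2\sum_{n\notin J}|d_n|\,|\Delta_nX'| .
\]
By Burkholder's inequality \cite{B}, $\PP(\sum(\Delta_nY)^2>y^2)\le C\|Y\|_1/y$ for $y>0$. The last sum has expectation $O(\lambda^{-4})$, because $\sum\|\Delta_nX'\|_\infty\le\|X'\|_A\le C\lambda^6$ and $\|g_n\|_2^2\le M\lambda^{-20}$ for $n\notin J$. Hence
\begin{equation}\label{sq}
\PP\Bigl(\sum_{n\le j,\,n\notin J}d_n^2\le C\epsilon^2\Bigr)\ge\frac9{10}.
\end{equation}

\emph{Step 4: they are not too small.} We claim that, for a small constant $\delta>0$,
\begin{equation}\label{cons}
\PP\Bigl(\lambda\sum_{n\le j}|d_n||\nu_n|\ge\delta\epsilon\Psi\Bigr)>\frac12 .
\end{equation}
Put
\[
b_n=\bigl(\lambda\Re g_n\overline{\nu_n}-\Omega(\nu_n^{(n-1)})\bigr)_+,\qquad b_n'=b_n|d_n|/|g_n|,
\]
with $b_n'=0$ where $g_n=0$. Then $b_n'\le\lambda|d_n||\nu_n|$ and $\E_{n-1}b_n'=\frac2\pi b_n$. By Young's inequality, $b_n'\le b_n\le(\lambda M)^{4/3}=o(\epsilon\Psi)$. Let $\sigma$ be the first $i\le j$ with $\sum_{n\le i}b_n'\ge\delta\epsilon\Psi$, and $\sigma=j+1$ if there is none. Then
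\[
\E\sum_{n\le\sigma}b_n=\frac\pi2\,\E\sum_{n\le\sigma}b_n'\le2\delta\epsilon\Psi .
\]

If \eqref{cons} fails, then $\PP(\sigma=j+1)\ge1/2$. Apply Lemma \ref{loss} to each $\nu_n$, at time $j+1$, with the exponents $q$ and $4$. The resulting bounds have the form $y^q-cDy^{q-p}$ with $y=\|\widehat{\nu_n}\|_p$ and $D\le y^p$, and similarly for the exponent $4$. They increase with $y$, so we may replace the norms of $\widehat{\nu_n}$ by those of $\widehat{\omega_n}$. In view of the formula for the weights, this gives
\[
\E\sum_n\Omega(\nu_n^{(\sigma)})\le\sum_n\Omega(\omega_n)-c\,\ell(j+1).
\]
Now we use \eqref{extr}, and test $\Psi(\lambda,f^{(\sigma)})$ on the $\nu_n^{(\sigma)}$ with $n>\sigma$:
\begin{align*}
\Psi\ge\E\,\Psi(\lambda,f^{(\sigma)})
&\ge\E\sum_{n=1}^N\bigl(\lambda\Re\E_\sigma(g_n\overline{\nu_n})-\Omega(\nu_n^{(\sigma)})\bigr)-\E\sum_{n\le\sigma}b_n\\
&\ge\Psi-o(\epsilon\Psi)+c\,\epsilon\Psi-2\delta\epsilon\Psi .
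\end{align*}
This is impossible for $\delta=c/4$, so \eqref{cons} holds.

\emph{Step 5.} By \eqref{nu}, with probability at least $9/10$ we have $\sum_{n\le j}|\nu_n|^2\le20t^{2-q}\epsilon\Psi$. This event and those in \eqref{sq} and \eqref{cons} have a common point. There the Cauchy--Schwarz inequality yields $\delta\epsilon\Psi\le C\lambda\epsilon(t^{2-q}\epsilon\Psi)^{1/2}$. Thus
\[
\lambda^{9/5}\le\Psi\le C\lambda^2\epsilon t^{2-q}\le C\lambda^{7/4},
\]
and $\lambda$ is bounded in terms of $M$.
\end{proof}

\subsection{The counterexample}

\begin{proposition}\label{rigid}
Let $F=F_0+\sum_{n\ge1}\Re(g_nz_n)\in L^2(\Sigma^{\mathbb N})$, where $g_n$ is a polynomial in the first $n-1$ coordinates and $\|g_n\|_A\le M$. If $F\in\{0,1\}$ a.e., then $F$ is constant.
\end{proposition}
\begin{proof}
Suppose not, and put $F_j=\E_jF$. Since $F_j\ge0$, we have $|g_j|\le F_{j-1}$. Therefore $0<F_j\le2F_{j-1}$ a.e. Also $F_j\to0$ with positive probability. Passing to a section, we may thus assume that $F_0=\eta$ is positive and as small as we wish, with the same $M$.

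Let $\sigma$ be the first time with $F_\sigma\ge1/4$. Then $\PP(\sigma<\infty)\ge\PP(F=1)=\eta$. On this event $F_\sigma\le1/2$, so
\[
\sum_{n>\sigma}\|g_n^{(\sigma)}\|_2^2=2F_\sigma(1-F_\sigma)\ge3/8 .
\]
Apply Proposition \ref{key} to the partial sums of $F^{(\sigma)}$, with $\omega_n=\Lambda g_n^{(\sigma)}$. For a large $\Lambda=\Lambda(M)$ it gives $\sum_{n>\sigma}\Omega(\Lambda g_n^{(\sigma)})\ge1$. By Lemma \ref{climb}, optional stopping and \eqref{holder},
\[
4^{-\kappa}\eta\le\E\Bigl[F_\sigma^\kappa\sum_{n>\sigma}\Omega(\Lambda g_n^{(\sigma)});\,\sigma<\infty\Bigr]
\le\eta^\kappa\sum_n\Omega(\Lambda g_n)\le C\eta^\kappa\sum_n\|g_n\|_2^2\le2C\eta^{1+\kappa}.
\]
This is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
By the structure theorem, $G$ has a compact subgroup of infinite dimension. Its dual is a discrete quotient of $\Gamma$ of infinite torsion-free rank. Since $\Q$ is divisible, there is a continuous homomorphism $\pi$ from $\Gamma$ to the discrete group $\bigcup_n\Q^n$, together with characters $\gamma_n$ such that $\pi\gamma_n=e_n$. Put $\Gamma_0=\ker\pi$, and let $\pi^*\colon\Sigma^{\mathbb N}\to G$ be the dual homomorphism. For $G=\T^{\mathbb N}$ we take the inclusion for $\pi$.

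As $G$ is metrizable, $\Gamma$ is $\sigma$-compact. So we can choose symmetric compact sets $K_n$, $n\ge0$, such that every compact set lies in one of them and
\[
\pi(K_n)\subset\Q^n,\qquad K_{n-1}+\{0,\pm\gamma_n\}\subset K_n .
\]
Put
\[
S=\bigcup_n(\gamma_n+K_{n-1}),\qquad R=-S,\qquad
\B=\bigcup_n\{B\text{ measurable}:K_{n-1}\subset B\subset K_n\}.
\]
The union defining $S$ is locally finite, so $S$ is closed, and the pair is sufficient. If $E\subset K_m$, then every $B\in\B$ that splits $E$ lies in $K_m$. The sets $\pm\gamma_n+K_{n-1}$ with $n>m$ avoid $K_m$, so the pair and the basis are coordinated.

Let $\|\chi_b\|_u<\infty$ and $\spec\chi_b\subset K_m\cup R\cup S$. Put $f_k=P_{\pi^{-1}(k)}\chi_b$. These functions have compact spectra, so they are continuous. For a.e.\ $x$, the function $F_x(z)=\chi_b(x+\pi^*z)$ has Fourier coefficients $f_k(x)$. Therefore it is a polynomial in the first $m$ coordinates plus $\sum_{n>m}\Re(g_nz_n)$, where the polynomial $g_n$ has the coefficients $2f_k(x)$, $k\in e_n+\Q^{n-1}$.

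For $n>m$ and any $H\subset e_n+\Q^{n-1}$, the set $B=K_{n-1}\cup(K_n\cap\pi^{-1}H)$ belongs to $\B$, and
\[
\sum_{k\in H}f_k=P_B\chi_b-P_{K_{n-1}}\chi_b .
\]
So this sum is bounded by $2\|\chi_b\|_u$ at every point, for every $H$. Choosing $H$ according to the signs of the real and imaginary parts of the $f_k(x)$, we get $\|g_n\|_A\le16\|\chi_b\|_u$.

By Proposition \ref{rigid}, almost every section $F_x^{(m)}$ is constant. Thus $F_x$ is a polynomial with values in $\{0,1\}$ on a connected group, and so it is constant. Hence $f_k=0$ for $k\ne0$, that is, $\spec\chi_b\subset\Gamma_0$.
\end{proof}

\end{document}
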